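\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\etal}{\emph{et al.}}

\begin{document}
\title{Qubit Reuse with Near-Optimal Depth under a Qubit Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mid-circuit measurement and reset let a circuit run on fewer qubits at the price of more depth. A compiler that is given $W$ qubits should pay as little depth as possible. Existing tools use either heuristics or exponential-time search for this problem. We design a polynomial-time compiler with a worst-case guarantee. It takes a circuit with $N$ operations and any compilation of it onto $w$ qubits, however slow. For every budget $W\ge Cw\log\log N$, where $C$ is an absolute constant, it stays within the budget and comes within a factor $O(\log N(\log\log N)^2)$ of the least depth possible on $W$ qubits. We obtain a polylogarithmic factor for commuting gates as well, where the optimum ranges over all gate orders. We also show that some spare qubits are necessary. When $W=w$, no polynomial-time compiler achieves a factor $n^{1-\varepsilon}$ on $n$-qubit circuits unless $\mathrm P=\mathrm{NP}$.
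\end{abstract}

\section{Introduction}

Quantum computers are short of both qubits and coherence time. Dynamic circuits let a programmer exchange one for the other. Once a qubit has been measured, it can be reset and given to a part of the program that has not yet started. Each such reuse saves a qubit, and it also makes one part of the program wait for another.

Hua \etal~\cite{hua} built a compiler, CaQR, around this tradeoff. Its qubit-saving version takes a circuit and a qubit limit and looks for a shallow circuit within the limit. It handles regular circuits as well as circuits with commuting gates, such as QAOA. It saves many qubits on benchmarks, but it is a greedy method, and we will see that it can stop at about $n/2$ qubits when two suffice.

Later studies gave better heuristics for the qubit count, exact solvers, and an NP-hardness proof \cite{brandhofer,fang,jiang,gidnet}. To our knowledge, no polynomial-time method was known to approximate the best depth under a budget $W$ substantially better than the trivial factor $W$, which serial execution achieves.

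Our approach is to compile the circuit twice and merge the results. The \emph{narrow} compilation uses few qubits and may be very slow. Any existing tool can supply it. The \emph{fast} compilation is shallow and respects the budget on average over time, but it may exceed the budget greatly at some moments. We show that one can nearly have the qubit count of the first and the depth of the second.

Let $\OPT(W)$ be the least depth on $W$ qubits, and let $w$ be the qubit count of the narrow compilation. We make the following contributions.
\begin{itemize}
\item We give a merging algorithm that works for any circuit, with or without commuting gates (Theorem~\ref{thm:merge}).
\item For regular circuits and $W\ge Cw\log\log N$, we meet the budget with depth $O(\log N(\log\log N)^2)\cdot\OPT(W)$. A constant multiple of $w$ suffices for the factor $N^{\varepsilon}$. If no narrow compilation is supplied, we reach depth $(1+o(1))\OPT(W)$ on $O(W\log^{3/2}N\log\log N)$ qubits (Theorem~\ref{thm:regular}).
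\item For one layer of commuting gates on an arbitrary graph, we meet the budget $W\ge Cw\log\log N$ with depth $O(\log^4N(\log\log N)^2)\cdot\OPT(W)$ (Theorem~\ref{thm:qaoa}).
\item For $W=w$, we show that the trivial factor $n$ is essentially the best possible in polynomial time, unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\end{itemize}
Like the qubit-saving pass of CaQR, our compiler works on the logical circuit, before hardware mapping. We do not address SWAP insertion or fidelity. The bounds are asymptotic, their constants are large, and we report no experiments.

Section~\ref{sec:back} sets up the problem and gives a motivating example. Section~\ref{sec:design} presents the compiler, and Section~\ref{sec:eval} proves its guarantees. Section~\ref{sec:rel} discusses related work, and Section~\ref{sec:concl} concludes.

\section{Background and Motivation}\label{sec:back}

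\subsection{Dynamic Circuits as Schedules}

A circuit has $n$ logical qubits and $N\ge16$ \emph{operations}. Each qubit $q$ begins with a reset $r_q$, takes part in some gates, and ends with a measurement $m_q$. The operations carry a dependency order, and all linear extensions of this order give the same output distribution. Following \cite{hua}, we consider two main types.

In a \emph{regular} circuit, the dependencies are generated by the program order on each qubit. A \emph{commutable} circuit has one diagonal gate for each edge of a simple graph $G$ without isolated vertices. Its only dependencies are that $r_q$ precedes, and $m_q$ follows, the gates on $q$. This covers one-layer QAOA, with the one-qubit gates folded into the resets and measurements.

A \emph{schedule} of \emph{depth} $T$ assigns each operation $v$ a step $t(v)\in\{1,\dots,T\}$, subject to two conditions.
\begin{cond}\label{c1}
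If $v$ depends on $u$, then $t(u)<t(v)$.
\end{cond}
\begin{cond}\label{c2}
Operations in the same step act on disjoint qubits.
\end{cond}
Qubit $q$ is \emph{live} in the steps from $t(r_q)$ to $t(m_q)$. The \emph{width} is the largest number of qubits live in one step. A schedule of width $W$ runs on $W$ physical qubits, since each reset can take any physical qubit that is free. Conversely, any valid choice of reuse pairs that leaves $W$ qubits gives a schedule of width at most $W$ whose depth is the critical path length. So we define $\OPT(W)$ as the least depth of a schedule of width at most $W$.

We delete empty steps, so every depth is at most $N$. At most $W$ operations fit in a step, so every schedule has depth at most $W\cdot\OPT(W)$. This is the trivial factor.

\subsection{Limits of Greedy Qubit Saving}

The rule in \cite[Section 3.2.1]{hua} repeatedly applies the valid reuse pair that gives the shortest critical path. Consider a variant of the Bernstein--Vazirani circuit. Data qubits $1,\dots,k$, with $k\ge6$ even, interact with one target qubit in this order. Each then receives $k$ one-qubit gates before its measurement.

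The valid pairs are $i\to j$ with $i<j$, and such a pair gives a critical path of $3k+5-(j-i)$ operations. The rule therefore picks $1\to k$. The merged qubit can never be paired again, because every other data qubit has a gate between two of its gates. No path can use two nested pairs, so the same formula applies in the next round. The rule picks $2\to k-1$, continues in this way, and stops at $k/2+1$ qubits.

Two qubits suffice if the data qubits are handled one at a time, but the depth then exceeds $k^2$. With $W=k/2$, three batches of data qubits give depth $O(k)$. At this budget the greedy rule finds nothing, and the narrowest schedule is too slow by a factor $\Omega(k)$.

\subsection{Tradeoff between Width and Depth}

The \emph{volume} of a schedule is its total qubit lifetime $\sum_q(t(m_q)-t(r_q)+1)$. It is at most the width times the depth. Let $\Lambda(W)$ be the least integer $T$ such that some schedule, of any width, has depth at most $T$ and volume at most $WT$. Then
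\begin{equation}\label{eq:lower}
\Lambda(W)\le\OPT(W).
\end{equation}
This relaxation enforces the budget only on average. We will show that it loses little once $W$ is somewhat larger than the minimum width.

\section{Design}\label{sec:design}

Let $\sigma$ be the narrow schedule and $\tau$ the fast one. The compiler follows $\tau$ while few qubits are live. It isolates the congested time intervals, divides each into strips in the order of $\sigma$, and treats the strips recursively, one after another.

The difficulty is that qubits crossing a boundary stay live during the recursive call, and there are logarithmically many levels. We keep this cost from adding up in two ways. Time boundaries are placed where few qubits cross them. Strip boundaries are placed so that the crossing qubits are paid for by a drop in the width of the subproblem.

\subsection{Pieces and Cuts}

Write $u\prec v$ if $u$ is strictly earlier than $v$ in both $\sigma$ and $\tau$. This partial order contains the dependency order.

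A \emph{piece} is a set $V$ of operations that lie in a window of $T$ consecutive steps of $\tau$, numbered $1,\dots,T$. It comes with disjoint pairs $u\prec v$ of its operations, called \emph{wires}. We call $u$ the start of the wire and $v$ its end. The whole circuit is a piece with wires $(r_q,m_q)$.

A \emph{cut} is a set $S\subseteq V$ that is closed downward under $\prec$. Its \emph{load} $f(S)$ is the number of wires that start in $S$ and end outside it. This equals the number of starts in $S$ minus the number of ends in $S$, so
\begin{equation}\label{eq:mod}
f(S\cap Z)+f(S\cup Z)=f(S)+f(Z).
\end{equation}
Let $U_t$ be the cut formed by the first $t$ steps, and put $\ell(t)=f(U_t)$. The \emph{area} of the piece is $\sum_t\ell(t)$, the total length of its wires in $\tau$.

An \emph{ordering} is a linear extension of $\prec$ on $V$. We write $S_x$ for its first $x$ elements and put $g(x)=f(S_x)$. A \emph{run} is a chain of cuts from $\emptyset$ to $V$ in which each successive difference lies within one step of $\tau$. Its \emph{length} is the number of differences. The \emph{peak} of an ordering or a run is the largest load of its cuts.

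For cuts $X\subseteq Y$, the \emph{restriction} to $Y\setminus X$ keeps the wires with both endpoints there. If $D$ is a cut of the restriction, with load $f^{\circ}(D)$, then $X\cup D$ is a cut of $V$. Any other wire that crosses $X\cup D$ also crosses $X$ or $Y$. Hence
\begin{equation}\label{eq:restrict}
f(X\cup D)\le f^{\circ}(D)+f(X)+f(Y).
\end{equation}
Passing to a restriction does not raise the peak of an ordering.

\subsubsection{Cutting along the Narrow Schedule}

An ordering is \emph{linked} if every cut $Z$ with $S_i\subseteq Z\subseteq S_j$ has $f(Z)\ge\min_{i\le x\le j}g(x)$. The first lemma adapts a standard uncrossing argument \cite{thomas,cutwidth}.

\begin{lemma}\label{lem:link}
Any ordering can be made linked in polynomial time without raising its peak.
\end{lemma}
\begin{proof}
For each $i<j$, find a cut $Z$ of least load between $S_i$ and $S_j$. This is a minimum-weight closure problem, which one maximum flow solves \cite{picard}. Suppose $Z$ violates the definition. Reorder $S_j\setminus S_i$ so that the elements of $Z$ come first, keeping the old order within both groups.

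The element formerly at position $x\in(i,j]$ now ends the prefix $S_x\cap Z$ or $S_x\cup Z$. Both sets have load at least $f(Z)$, so by \eqref{eq:mod} both have load at most $g(x)$. One of the new prefixes is $Z$, whose load is strictly below the load it replaces. Thus the peak does not rise, and the integer $\sum_xg(x)\le N^2$ falls. Repeat until no violation remains.
\end{proof}

If every cut in a range has load at least $c$, we can remove $c$ from all of them by pairing starts and ends differently. This is only bookkeeping and does not change the circuit.

\begin{lemma}\label{lem:rewire}
Let $X\subseteq Y$ be cuts, and suppose every cut between them has load at least $c$. In polynomial time one can choose new wires on $Y\setminus X$ whose load $f'$ satisfies
\[
c\le f(X\cup D)-f'(D)\le f(X)+f(Y)-c
\]
for every cut $D$ of $Y\setminus X$.
\end{lemma}
\begin{proof}
Form a bipartite graph on the starts and ends in $Y\setminus X$, joining a start $u$ to an end $v$ when $u\prec v$. The new wires are a maximum matching.

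For a set $F$ of ends, let $\Gamma(F)$ be its neighborhood. Let $Z$ consist of $X$, $F$, and everything below an element of $F$. It is a cut between $X$ and $Y$, and the starts in $Z\setminus X$ are exactly $\Gamma(F)$. So $c\le f(Z)\le f(X)+|\Gamma(F)|-|F|$. By the deficiency form of Hall's theorem, at most $f(X)-c$ ends are unmatched. The number of starts minus the number of ends is $f(Y)-f(X)$, so at most $f(Y)-c$ starts are unmatched.

Finally, $f(X\cup D)-f'(D)$ equals $f(X)$, plus the number of unmatched starts in $D$, minus the number of unmatched ends in $D$.
\end{proof}

\subsubsection{Cutting along the Fast Schedule}

Fix an integer $\lambda\ge4$ and put $\gamma=2^{-\lambda}$. The next lemma encloses the congested times in blocks that have high average load and cheap boundaries. It uses region growing in the spirit of \cite{seymour,even}.

\begin{lemma}\label{lem:time}
Let $A,\beta>0$, and let a piece have area at most $A$. In polynomial time one can find times $0=t_0<t_1<\dots<t_p=T$ with $\ell(t_j)\le\beta$, and numbers $A_j\ge\sum_{t_{j-1}<t<t_j}\ell(t)$, with the following properties. Here $T_j=t_j-t_{j-1}$ and $h_j=\ell(t_{j-1})+\ell(t_j)$.
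\begin{enumerate}
\item[(i)] For each $j$, either $T_j=1$ or $T_j\le2(\lambda+1)A_j/\beta$.
\item[(ii)] $\sum_jA_j(1+h_j/\beta)\le(1+\gamma)A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\ell$ to the real line, with value $\ell(t)$ on the cell $[t-\frac12,t+\frac12)$ and value zero outside the cells $0,\dots,T$. Start with the maximal intervals formed by the closed cells on which $\ell>\beta$. For an interval $J$, let $L(J)=\int_J\ell$, and let $h(J)$ be the sum of the values of $\ell$ at its two endpoints.

As a parameter $u$ goes from $0$ to $\lambda$, move both endpoints of each $J$ outward at speed $L(J)/\beta$. Merge intervals when they touch. The speeds are positive and bounded, so there are only finitely many $u$ at which intervals merge or an endpoint meets a cell boundary. Call the other values in $(0,\lambda)$ \emph{generic}.

Every interval satisfies $L(J)>\beta$ and
\begin{equation}\label{eq:len}
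|J|\le(1+2u)L(J)/\beta .
\end{equation}
Indeed, \eqref{eq:len} holds at $u=0$, its right side grows at least as fast as its left side, and both sides add under merging.

Let $M(u)=\sum_JL(J)\le A$. This function is continuous, and $M'(u)=\sum_JL(J)h(J)/\beta$ for generic $u$. Put $F(u)=(1+\gamma)A-M(u)$, so that $F\ge\gamma A$. If $M'>F$ at all generic $u$, then $F'<-F$, which gives $F(\lambda)<e^{-\lambda}(1+\gamma)A<\gamma A$. This is impossible. Hence some generic $u$ has
\[
\sum_JL(J)\bigl(1+h(J)/\beta\bigr)=M(u)+M'(u)\le(1+\gamma)A.
\]

Fix this $u$. If $J$ has its endpoints in cells $a<b$, make a block from time $\max(a,0)$ to time $\min(b,T)$, with $A_j=L(J)$. It has $h_j=h(J)$, and \eqref{eq:len} gives $T_j\le|J|+1\le2(\lambda+1)A_j/\beta$. These blocks do not overlap, and every $t$ with $\ell(t)>\beta$ is interior to one of them. Cover the rest of $[0,T]$ by blocks with $T_j=1$ and $A_j=0$. This proves existence.

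For any proposed block, the least admissible $A_j$ is explicit. So a partition minimizing the left side of (ii) is a shortest path from $0$ to $T$ through the times with $\ell(t)\le\beta$.
\end{proof}

\subsection{Merging the Two Schedules}\label{sec:merge}

Set
\[
\rho=10(\lambda+1),\qquad K=144\rho+2,\qquad H=W/2.
\]
A \emph{task} with parameters $(w,A,s)$ is a piece of area at most $A$, with an ordering of peak at most $w$ and a \emph{slack} $s>0$, such that $Kw+s\le H$. To solve it is to find a run of peak at most $Kw+s$. Its \emph{potential} is
\[
\Psi=AH/s^2 .
\]
We solve a task in four steps.

\paragraph{Step 1: Stopping.} If $\Psi\le1$, return the run $U_0,\dots,U_T$. Its peak is at most $A\le s^2/H\le s$.

\paragraph{Step 2: Isolating congestion.} Apply Lemma~\ref{lem:time} with $\beta=s/5$. Execute each block with $T_j=1$ in one step. For every other block, make the restriction to $U_{t_j}\setminus U_{t_{j-1}}$ a task with window length $T_j$ and parameters $(w,A_j,s-h_j)$. We call these tasks \emph{dense}. By (i), each satisfies
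\begin{equation}\label{eq:dense}
T\le\rho A/s
\end{equation}
in terms of its own window length and parameters. By \eqref{eq:restrict}, solving the blocks in time order solves the original task.

\paragraph{Step 3: Choosing strips.} In Steps 3 and 4, all notation refers to one dense task. If it has no wires, return $U_0,\dots,U_T$. Otherwise make its ordering linked by Lemma~\ref{lem:link}.

Let $A^\circ\in(0,A]$ be its area. Let $P(x)$ and $Q(x)$ be the areas of the restrictions to $S_x$ and $V\setminus S_x$. Define
\[
x_1=\min\{x:Q(x)\le\tfrac23A^\circ\},\qquad x_2=\max\{x:P(x)\le\tfrac23A^\circ\}.
\]
The sets $S_{x_1}$ and $V\setminus S_{x_1-1}$ share only one operation, so they share no wire. Since $Q(x_1-1)>\frac23A^\circ$, we get $P(x_1)<\frac13A^\circ$. Hence $x_1\le x_2$. In the same way, $Q(x_2)<\frac13A^\circ$.

Let $z$ minimize $g$ on $[x_1,x_2]$, and put $c_0=g(z)$ and $\eta=\gamma s/3$. A \emph{strip} $[a,b]$ is the set $S_b\setminus S_a$. If $c_0=0$, use the two strips $[0,z]$ and $[z,|V|]$, and call both \emph{outer}.

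If $c_0\ge1$, define $c_{i+1}=\lceil c_i/2\rceil$ as long as $c_i>\eta+1$, and let $c_r$ be the last term. Let $[p_i,p_i']$ be the maximal interval containing $[x_1,x_2]$ on which $g\ge c_i$. The function $g$ vanishes at both ends of the ordering and changes by at most one per position. Therefore
\[
g(p_i)=g(p'_i)=c_i,\qquad g(p_r-1)=g(p'_r+1)=c_r-1\le\eta .
\]
Partition $V$ into the following parts.
\begin{itemize}
\item The \emph{inner} strips $[p_0,z]$ and $[z,p'_0]$, with \emph{floor} $c_0$.
\item For $1\le i\le r$, the inner strips $[p_i,p_{i-1}]$ and $[p'_{i-1},p'_i]$, with floor $c_i$.
\item The \emph{outer} strips $[0,p_r-1]$ and $[p'_r+1,|V|]$.
\item The two single operations at positions $p_r$ and $p'_r+1$.
\end{itemize}

\paragraph{Step 4: Recursing.} Each strip becomes a task with the same window and the inherited ordering. Write $\alpha A$ for the area of the restriction to the strip.

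For an outer strip, use the restriction, with parameters
\[
(w,\ \alpha A,\ s-\eta).
\]
By \eqref{eq:restrict}, its solution gives loads at most $Kw+s$ in the dense task.

Now consider an inner strip with floor $c$. One of its boundary cuts has load $c$, and the other has load at most $2c$. Since the ordering is linked, every cut between them has load at least $c$. Rewire the strip by Lemma~\ref{lem:rewire} and give it the parameters
\[
\bigl(w-c,\ \alpha A+2cT,\ s+(K-2)c\bigr).
\]
The lower bound in Lemma~\ref{lem:rewire} shows that its ordering has peak at most $w-c$. With \eqref{eq:restrict}, it also gives $f'\le f^\circ+2c$, which justifies the area parameter. A solution of the strip has peak at most $Kw+s-2c$. By the upper bound in Lemma~\ref{lem:rewire}, it gives loads at most $Kw+s$ in the dense task.

Solve the nonempty strips from Step~1 and concatenate their runs from left to right. Give each of the two single operations its own step, between cuts of load at most $w$. This solves the dense task. Termination is proved in Section~\ref{sec:mergeeval}.

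\subsection{Finding the Fast Schedule}

\subsubsection{Regular Applications}\label{sec:lp}

In a regular circuit, Condition~\ref{c1} implies Condition~\ref{c2}. For fixed $T$, minimize the volume subject to $1\le t(v)\le T$, and to $t(v)-t(u)\ge1$ whenever $v$ depends on $u$. The objective is linear and the constraint matrix is totally unimodular. An optimal integer solution can therefore be found in polynomial time, as in layer assignment for graph drawing \cite{gansner}. Trying $T=1,\dots,N$ gives a schedule of depth at most $\Lambda(W)$ and volume at most $W\Lambda(W)$.

\subsubsection{Applications with Commutable Gates}

Here we must also choose the order of the gates. We use a spreading metric \cite{even} and round it with random delays \cite{lmr} at every scale.

The rounding needs the following result \cite[Lemma 3.1]{mn} on the random partitions of \cite{ckr}. For a finite metric space and $R>0$, one can efficiently sample a partition into clusters of diameter at most $R$. For every point $e$ and every $0<x\le R/8$, the closed ball $\mathcal B(e,x)$ lies in a single cluster with probability at least
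\begin{equation}\label{eq:ckr}
\bigl(|\mathcal B(e,R/8)|/|\mathcal B(e,R)|\bigr)^{16x/R}.
\end{equation}

\begin{lemma}\label{lem:commute}
Let a commutable circuit have maximum degree $\Delta$ and minimum volume $A^*$. In expected polynomial time one can find a schedule of depth $O(\Delta\log^2n)$ and volume $O(A^*\log^3n)$.
\end{lemma}
\begin{proof}
Let $E_q$ be the set of gates on $q$. Minimize $\sum_qx_q$ over numbers $x_q\ge1$ and pseudometrics $d$ on the gates, subject to
\[
d(e,e')\le x_q\quad(e,e'\in E_q),\qquad
\sum_{e'\in F}d(e,e')\ge\frac{|F|^2-1}{4}\quad(e\in F\subseteq E_q).
\]
The second family of constraints can be separated by sorting, so this linear program is solvable in polynomial time. Any schedule gives a feasible solution, with $d(e,e')=|t(e)-t(e')|$ and $x_q$ the lifetime of $q$, because the gates in $E_q$ have distinct steps. The optimum is thus at most $A^*$. The constraints imply that a set of diameter at most $2^j$, with $j\ge0$, contains at most $4\cdot2^j$ gates of $E_q$.

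Let $k=1+\lfloor\log_2\Delta\rfloor$. For $j=0,\dots,k-1$, independently sample a partition with $R=2^j$, treating gates at distance zero as one point. Give every cluster an independent fair bit. Put gate $e$ in \emph{slot} $\sum_j2^jb_j(e)$, where $b_j(e)$ is the bit of its cluster in partition $j$.

\emph{Lifetimes.} Let $\mathrm{span}(q)$ count the slots from the first to the last one used by $E_q$. It is at most $1+\sum_j2^{j+1}$, where the sum is over the partitions that split $E_q$. The indices with $2^j<8x_q$ contribute $O(x_q)$. For the others, fix $e\in E_q$. Since $E_q\subseteq\mathcal B(e,x_q)$, \eqref{eq:ckr} bounds the probability of a split by
\[
\frac{16x_q}{2^j}\ln\frac{|\mathcal B(e,2^j)|}{|\mathcal B(e,2^{j-3})|}.
\]
The logarithms telescope to $O(\log n)$. By Markov's inequality, $\sum_q\mathrm{span}(q)=O(\log n)\sum_qx_q$ with probability at least $0.9$.

\emph{Conflicts.} Fix the partitions, a qubit $q$, and a slot. Let $2^jY_j$ be the number of gates of $E_q$ that agree with this slot in bits $j,\dots,k-1$. Then $Y_k\le1$, and $Y_0$ counts the gates of $E_q$ in the slot.

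Given the bits above $j$, we have $Y_j=\sum_Ca_C\xi_C$, summed over the clusters of partition $j$. Here the $\xi_C$ are independent fair bits, $0\le a_C\le4$, and $\sum_Ca_C=2Y_{j+1}$. Hoeffding's lemma gives $\mathbb E\,e^{\mu a\xi}\le e^{\mu a/2+\mu^2a^2/8}$. Hence for $\mu>0$,
\[
\mathbb E\,e^{\mu Y_j}\le\mathbb E\,e^{(\mu+\mu^2)Y_{j+1}}.
\]
Replacing $\mu$ by $\mu+\mu^2$ lowers $1/\mu$ by at most one. Starting from $\mu=1/(2k)$, we get $\mathbb E\exp(Y_0/(2k))\le\exp(1)$. Apply Markov's inequality and a union bound over the $n2^k$ pairs of a qubit and a slot. With probability at least $0.9$, no qubit has more than $\kappa=O(\log^2n)$ gates in any slot.

Repeat the sampling until both events hold. Greedy edge coloring executes each slot in $2\kappa-1$ steps. Add a step before the slot to reset the qubits first used in it, and a step after it to measure those last used in it. The depth is at most $(2\kappa+1)2^k$, and the volume is at most $(2\kappa+1)\sum_q\mathrm{span}(q)$.
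\end{proof}

\section{Evaluation}\label{sec:eval}

We evaluate the compiler by worst-case analysis. The metrics are width and depth, and the baseline is the optimal schedule under the same budget.

\subsection{Evaluation of the Merge}\label{sec:mergeeval}

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item[(a)] The dense tasks made from a task of potential $\Psi$ have total potential at most $(1+\gamma)\Psi$.
\item[(b)] The strips made from a dense task of potential $\Psi$ have total potential at most $(1+\gamma)\Psi$. Each has potential at most $\frac23(1+\gamma)\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $h_j/s\le2/5$, and convexity gives $(1-x)^{-2}\le1+5x$ on $[0,2/5]$. So $A_j/(s-h_j)^2\le A_j(1+h_j/\beta)/s^2$. Now apply Lemma~\ref{lem:time}(ii).

(b) The fractions $\alpha$ sum to at most one. Each strip lies on one side of $z\in[x_1,x_2]$, so each has $\alpha\le\frac23$. Relative to $\Psi$, an outer strip has potential $\alpha(1-\gamma/3)^{-2}\le(1+\gamma)\alpha$. This settles the case $c_0=0$.

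Otherwise put $y_i=(K-2)c_i/s$. By \eqref{eq:dense}, $2c_iT/A\le2\rho c_i/s=y_i/72$. So an inner strip with floor $c_i$ has relative potential at most
\begin{equation}\label{eq:inner}
\frac{\alpha+y_i/72}{(1+y_i)^2}\le\frac23 .
\end{equation}

It remains to bound the total. Let $\theta=\min(y_0,1)$. All strips other than the two with floor $c_0$ lie in $S_{x_1}$ or in $V\setminus S_{x_2}$. Their fractions $\alpha$ therefore sum to at most $\frac23$. So the terms containing $\alpha$, over all strips, contribute at most
\[
(1+\gamma)\Bigl(\frac23+\frac1{3(1+y_0)^2}\Bigr)\le(1+\gamma)\Bigl(1-\frac\theta6\Bigr).
\]
For $i<r$ we have $c_i\ge2$, and so $y_{i+1}\le\frac23y_i$. Summing geometric series on each side of $1$ gives
\[
\sum_i\frac{y_i}{(1+y_i)^2}\le\sum_i\min(y_i,1/y_i)\le6\theta .
\]
There are two strips per floor, so the remaining terms of \eqref{eq:inner} contribute at most $12\theta/72=\theta/6$. The total is at most $1+\gamma$.
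\end{proof}

\begin{theorem}\label{thm:merge}
Let $\lambda\ge4$ be an integer. Suppose we are given two schedules of a circuit: $\sigma$ of width $w$, and $\tau$ of depth $T$ and volume $A$. Let $W\ge4Kw$, where $K=1440\lambda+1442$, and put $B=2+A/W$. In time polynomial in $N$ and $\lambda$, one can find a schedule of width at most $W$ and depth at most
\[
T+O\Bigl(\lambda^2\,\frac AW\,B^{9/2^{\lambda}}\log B\Bigr).
\]
\end{theorem}
\begin{proof}
Take the whole circuit as a piece, ordered by $\sigma$ with ties broken arbitrarily. Its area is at most $A$. A wire that crosses a prefix belongs to a qubit that is live in $\sigma$ at the last operation of the prefix. So the ordering has peak at most $w$. With $s=H-Kw\ge W/4$, this is a task of potential $\Psi_0\le8A/W$. Apply Section~\ref{sec:merge} to it.

\emph{Termination.} Call this task level $0$, and place the strips produced from a task of level $e$ at level $e+1$. Since $\gamma\le\frac1{16}$, we have $\frac23(1+\gamma)^2\le\frac45$. By Lemma~\ref{lem:pot}, each task of level $e$ has potential at most $(4/5)^e\Psi_0$. So tasks get past Step~1 only at levels $e<\log_{5/4}\Psi_0$. There are $O(\log B)$ such levels, and each has total potential at most
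\begin{equation}\label{eq:level}
(1+\gamma)^{2e}\Psi_0\le\Psi_0^{1+9\gamma}.
\end{equation}
The tasks of one level have disjoint sets of operations, and all parameters are rationals of polynomial length. The running time is therefore polynomial.

\emph{Validity and width.} The result is a run of peak at most $H$. Execute its successive differences as steps. Each lies within a step of $\tau$, which gives Condition~\ref{c2}. If $v$ depends on $u$, then $u\prec v$. So $u$ is not executed after $v$, and the two do not share a step. This gives Condition~\ref{c1}. The wire of a live qubit crosses the cut before the step or the cut after it. The width is thus at most $2H=W$.

\emph{Depth.} Define the \emph{overhead} of a task as the length of its run minus the length of its window. Step~1 has no overhead. Step~2 adds none, because the block lengths sum to the window length.

Consider a dense task, with its own $T$, $A$, $s$ and $\Psi$. Step~3 makes at most $2r+6$ parts, where we take $r=0$ if $c_0=0$. The overhead is therefore at most $(2r+6)T$ plus the overheads of the strips. From $c_{i+1}-1\le(c_i-1)/2$ and $c_0\le H$, we get
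\[
r\le1+\log_2(H/\eta)\le\lambda+3+\log_2(H/s)=O(\lambda H/s).
\]
With \eqref{eq:dense}, this gives $(2r+6)T=O(\lambda H/s)\cdot\rho A/s=O(\lambda^2\Psi)$.

Sum over all dense tasks, using Lemma~\ref{lem:pot}(a) and \eqref{eq:level}. The total overhead is $O(\lambda^2\Psi_0^{1+9\gamma}\log B)$, as claimed.
\end{proof}

\subsection{Regular Applications}

\begin{theorem}\label{thm:regular}
There is a constant $C$ such that the following hold for every regular circuit.
\begin{enumerate}
\item[(a)] Given a schedule of width $w$ and a budget $W\ge Cw\log\log N$, one can find in polynomial time a schedule of width at most $W$ and depth $O(\log N(\log\log N)^2)\cdot\OPT(W)$.
\item[(b)] For fixed $0<\varepsilon\le\frac12$ and $W\ge Cw\log(1/\varepsilon)$, the same holds with depth $O(N^\varepsilon)\cdot\OPT(W)$.
\item[(c)] Given only a feasible budget $W$, one can find in randomized polynomial time a schedule of width $O(W\log^{3/2}N\log\log N)$ and depth at most $\bigl(1+O(\log\log N/\sqrt{\log N})\bigr)\OPT(W)$.
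\end{enumerate}
The depth bounds remain true with $\Lambda(W)$ in place of $\OPT(W)$.
\end{theorem}
\begin{proof}
Let $\tau$ be the schedule of Section~\ref{sec:lp}. By \eqref{eq:lower}, both $T$ and $A/W$ are at most $\Lambda(W)\le\OPT(W)\le N$. For (a), apply Theorem~\ref{thm:merge} with $\lambda=\lceil\log_2\log_2N\rceil+4$, so that $B^{9/2^\lambda}=O(1)$. For (b), take $\lambda=\lceil\log_2(18/\varepsilon)\rceil$.

For (c) we need a narrow schedule, which we get from the causal structure of the circuit \cite{decross,jiang}. Form the digraph on the qubits with an arc $q\to q'$ whenever $q\ne q'$ and $m_{q'}$ depends on $r_q$. A \emph{directed path decomposition} is a sequence of vertex sets, called bags, with two properties. Each vertex occupies a nonempty interval of bags. For every arc $q\to q'$, the first bag of $q$ is no later than the last bag of $q'$.

The live sets of any schedule form such a decomposition. Kintali, Kothari and Kumar \cite{kkk} find one whose largest bag is within a factor $O(\log^{3/2}n)$ of the minimum. Its bags thus have size $O(W\log^{3/2}n)$.

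Scan these bags in order, executing one operation per step. At each bag, first reset the qubits that appear for the first time. Then, for each qubit that appears for the last time, execute the outstanding gates on which its measurement depends, and measure it. The arc condition ensures that all the resets these gates need have been done. Only qubits in the current bag are live, so this schedule has width $O(W\log^{3/2}n)$.

Apply Theorem~\ref{thm:merge} with $\lambda$ as in (a) and a sufficiently large budget $W'=\Theta(\lambda W\log^{3/2}N)$. The overhead is $O(\lambda^2\Lambda(W)(W/W')\log N)=O(\lambda\Lambda(W)/\sqrt{\log N})$.
\end{proof}

\paragraph{Unequal durations} Measurement and reset take longer than gates. Suppose the operations have positive integer durations with $k$ distinct values. Replace an operation of duration $d$ by a chain of $d$ unit operations, let $N$ count the unit operations, and apply Theorem~\ref{thm:regular}. This replacement cannot increase the optimum.

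In the output, each chain of length $d$ spans a step whose index is divisible by $d$. Execute the whole operation in that step, and stretch the step to fit. Dependencies are preserved, and no qubit becomes live in a new step. Each value $d$ stretches at most a $1/d$ fraction of the steps. So the bounds hold for circuit duration, with uninterrupted operations, up to an extra factor $k$.

\subsection{QAOA Applications}

\begin{theorem}\label{thm:qaoa}
Given a commutable circuit, a schedule of width $w$, and a budget $W\ge Cw\log\log N$, one can find in expected polynomial time a schedule of width at most $W$ and depth $O(\log^4N(\log\log N)^2)\cdot\OPT(W)$.
\end{theorem}
\begin{proof}
We have $\Delta\le\OPT(W)$ and $A^*\le W\cdot\OPT(W)$. So the schedule of Lemma~\ref{lem:commute} has $T=O(\log^2N)\OPT(W)$ and $A/W=O(\log^3N)\OPT(W)$. Apply Theorem~\ref{thm:merge} with $\lambda=\lceil\log_2\log_2N\rceil+4$. That theorem does not require the two schedules to order the commuting gates in the same way.
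\end{proof}

Any path decomposition of $G$ with bags of size at most $w$ gives a schedule of width at most $w$: execute each gate in a bag that contains both of its qubits. Pathwidth approximations \cite{bks,anand} can therefore supply the narrow schedule.

For QAOA with any number of layers, solve the linear program of Section~\ref{sec:lp} with the gates of each cost layer left unordered. Condition~\ref{c2} may then fail, but a qubit has at most $\Delta$ gates in a step. Greedy edge coloring repairs this and multiplies depth and volume by at most $2\Delta-1$. Theorem~\ref{thm:regular}(a) thus holds with an extra factor $O(\Delta)$, against all gate orders within the layers.

\subsection{Tradeoff Analysis: No Spare Qubits}

Our guarantees need a budget above the width of the given schedule. Some such margin is necessary.

\begin{theorem}\label{thm:hard}
Fix $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm can take a regular $n$-qubit circuit, a budget $W$, and a schedule of width at most $W$, and always return a schedule of width at most $W$ and depth at most $n^{1-\varepsilon}\OPT(W)$.
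\end{theorem}
\begin{proof}
We use such an algorithm to compute pathwidth, which is NP-hard \cite{acp}. Let $G$ have $k$ vertices, none isolated. Suppose we have a path decomposition whose largest bag has size $b$, so $2\le b\le k$. It is enough to find one with smaller bags whenever one exists, because we can start from a single bag and iterate.

\emph{The circuit.} Choose $M\ge k^2$, polynomial in $k$, with $2(4M)^{1-\varepsilon}<M/k$. Use $M$ \emph{helper} qubits, $M$ \emph{job} qubits, one \emph{collector}, and a qubit $q_v$ for each vertex. Then $n\le4M$. Reserve a distinct helper $h_{uv}$ for each ordered pair of adjacent vertices.

A \emph{sweep} on a list of qubits applies gates to consecutive pairs from left to right and then from right to left. Every later operation on the listed qubits then depends on every earlier one. The circuit has four parts, in this program order.
\begin{enumerate}
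\item A sweep on the helpers.
\item A gate on $(q_u,h_{uv})$ for each ordered adjacent pair, followed by a gate on $(h_{uv},q_v)$ for each such pair.
\item For each job, $L$ one-qubit gates and then a gate with the collector.
\item A sweep on the helpers and the collector.
\end{enumerate}
Here $L$ is the number of operations other than the one-qubit gates of part~3. Set $W=M+b$.

\emph{The given schedule.} Run the parts in order. In part~2, follow the decomposition. When $v$ enters, reset $q_v$ and apply its gates of the first kind. When $v$ leaves, all its neighbors have entered, so we can apply its remaining gates and measure it. In part~3, reset the collector and run the jobs one at a time. The width is at most $W$.

\emph{Smaller bags give small depth.} Suppose bags of size $b-1$ suffice. Run part~3 first, with all jobs in parallel, and measure the jobs. Then run parts~1, 2 and~4 with the collector live. The width is at most $W$, so $\OPT(W)\le2L$. The algorithm then returns a schedule of depth less than $ML/k$.

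\emph{Small depth gives smaller bags.} Take any schedule of width at most $W$. Call $v$ \emph{active} from the first gate of $q_v$ to its last gate. The helpers $h_{uv}$ and $h_{vu}$ force the active intervals of adjacent vertices to meet. So the active sets form a path decomposition of $G$.

Suppose at least $b$ vertices are active at some step. By the two sweeps, all helpers are live at that step, so the collector and the jobs are not. The collector is measured later, hence it is also reset later. Each job shares a gate with the collector, so each job is measured later and therefore reset later too.

All $ML$ one-qubit gates of part~3 thus run after this step. By the last sweep, they run before any helper is measured. At most $b$ of them fit in a step, so the depth is at least $ML/k$. A schedule of smaller depth therefore gives a decomposition with bags of size at most $b-1$.
\end{proof}

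\section{Related Work}\label{sec:rel}

Paler \etal~\cite{paler} introduced wire recycling. Hua \etal~\cite{hua} studied compilation under a qubit limit for regular and commuting gates, which is the problem treated here. DeCross \etal~\cite{decross}, Fang \etal~\cite{fang}, Jiang~\cite{jiang} and Uchehara \etal~\cite{gidnet} minimize the qubit count by exact search or heuristics, and Jiang proves that this is NP-hard. Any of these tools can provide our narrow schedule.

Brandhofer \etal~\cite{brandhofer} obtain optimal depth, qubit count or SWAP count with an SMT solver. Their model includes hardware connectivity, but it comes with no polynomial bound on running time. Reichental \etal~\cite{reichental} give scalable heuristics for trading width against depth. Rovara \etal~\cite{rovara} save further qubits by rewriting the circuit. Our optimum is taken over schedules of a fixed circuit, so rewriting lies outside our comparison.

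The analogous classical problem is parallel scheduling with limited memory. Blelloch \etal~\cite{bgm} turn a serial schedule that uses space $w$ into an efficient $p$-processor schedule that uses space $w+O(pD)$, where $D$ is the critical path length. Our width bound has no such additive term. Eyraud-Dubois \etal~\cite{trees} show that the unconstrained optima of time and memory cannot both be approached within constant factors, even on trees. We compare with the best depth at the given budget.

The closest precedent for the merge is due to Dereniowski and Sta\'nski~\cite{ds}. They combine two layouts of a graph into one that is within constant factors of both the pathwidth and the profile. The idea of repairing the wide stretches of one layout with the other appears there. Their layouts are serial, so there is no parallel depth to preserve. Preserving it is the reason for our recursion, and for the rewiring and the potential that control its cost. Linked orderings \cite{thomas,cutwidth}, region growing \cite{seymour}, spreading metrics \cite{even} and random delays \cite{lmr} are established tools that we adapt.

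\section{Conclusion}\label{sec:concl}

Saving qubits and saving depth can be treated almost separately. With a factor $O(\log\log N)$ more qubits than any given compilation uses, a polynomial-time compiler comes within a polylogarithmic factor of the best depth for that budget. With no extra qubits, such a guarantee would imply $\mathrm P=\mathrm{NP}$. It remains open whether a constant factor in qubits allows a polylogarithmic, or even constant, factor in depth. Reducing the constants to a practical size and accounting for SWAP insertion are also open.

\end{document}
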